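# Finite-Memory Synthesis for Mean-Payoff Expressions: Exact Complexity and the Dimension Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mean-payoff expression combines the long-run averages of a multidimensional weight function by max, min, sum and numerical complement. For games in which the minimizing player must use finite memory, Velner proved that the value is computable. He also proved that deciding whether a threshold can be met is inter-reducible with Hilbert's tenth problem over the rationals, H10(ℚ). We sharpen both results. Comparing the value with a threshold is complete for the succinct existential theory of the reals, and approximating it is NEXP-complete. For $k$-dimensional integer weights bounded by $W$, on $n$ vertices, an expression $E$ admits $\epsilon$-optimal strategies with $(2nkW|E|/\epsilon)^{O(k)}$ memory states, and the order of the exponent is optimal. Finally, deciding whether the value is attained is H10(ℚ)-hard for *two-dimensional* weights, even if the value is given. By the recently announced negative solution of H10(ℚ), this question is undecidable. In one dimension the value is always attained.

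## 1 Introduction

Quantitative synthesis looks for a controller that performs as well as possible against every behaviour of its environment. The usual model is a game on a finite graph whose edges carry vectors of costs. Player 1 is the controller and player 2 is the environment. Mean-payoff expressions [5] turn the long-run average costs into a single number, which player 1 tries to keep small. Since a controller has to be implemented, player 1 is required to use finite memory.

Two questions arise. *Quantitative analysis* asks for the infimum of the values that such controllers guarantee. *Boolean analysis* asks whether some controller guarantees a given threshold. They differ because the infimum need not be attained.

Velner [15] showed that the first problem is computable and that the second is inter-reducible with H10(ℚ). He left open the computational complexity and the memory needed for $\epsilon$-optimal play. A recent preprint of OpenAI [11] proves H10(ℚ) undecidable, which makes boolean analysis undecidable when the dimension is part of the input.

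**Our contribution.** We prove the following.

1. Deciding whether the value is at most a given threshold is complete for succ-∃ℝ, the analogue of NEXP over the reals. The approximate version is NEXP-complete (Theorem 2). Both lower bounds hold for unary weights and for expressions that use only min, max and lim-inf averages. In particular, no polynomial-time approximation algorithm exists.
2. There are $\epsilon$-optimal strategies with $(2nkW|E|/\epsilon)^{O(k)}$ memory states, and the exponent cannot be lowered to $o(k)$ (Theorem 1).
3. Boolean analysis is decidable in dimension one and H10(ℚ)-hard in dimension two (Theorem 3). In the hard instances player 2 owns a single vertex and the threshold equals the value.

None of our proofs depends on [11]. That preprint is needed only to read "H10(ℚ)-hard" as "undecidable".

**Related work.** The closest work is [15]. From it we take the description of a strategy by the convex hull of its cycles, the quantification over memoryless strategies of player 2, and the encoding of numbers by frequencies of edges. Its reduction spends new dimensions on each multiplication. Hence a bound on the number of unknowns in H10(ℚ), such as Sun's [13], does not by itself bound the dimension.

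With unrestricted strategies these games are undecidable [16]. For conjunctions of mean-payoff conditions, the finite-memory problem is coNP-complete [6], and exponential memory is necessary and sufficient [7].

Our strategies adapt Blackwell's approachability strategy [3], with the periodic restarts of Lehrer and Solan [10]. Reductions to one dimension by hyperplanes were used for graph games in [8]. The class succ-∃ℝ comes from [14, 4]. Checking several copies of a large table against each other is an idea familiar from multi-prover proofs [2]. The simulation of multiplication by addition and inversion follows [1].

**Structure of the paper.** Section 2 fixes the definitions. Section 3 characterizes the value and bounds the memory. Section 4 determines the complexity of quantitative analysis, and Section 5 treats boolean analysis. One algebraic lemma is proved in the appendix.

## 2 Games with Mean-Payoff Expression Objectives

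### 2.1 Games, expressions and values

**Games and strategies.** A game graph $G$ has $n$ vertices, each owned by one of the two players, and an initial vertex $v_0$. Every vertex has an outgoing edge, and every edge $e$ has a weight $w(e)\in\mathbb Z^k$ with $\|w(e)\|_\infty\le W$, where $W\ge1$. The owner of the current vertex chooses the next edge.

We allow parallel edges. They can be removed without changing any value by splitting every edge into two edges of the same weight. Rational weights are made integral by scaling them together with the threshold.

A finite-memory strategy is a finite automaton that reads the edges of the play. Its move depends on its state and on the current vertex. The graph $G^\sigma$ is the reachable part of the product of $G$ with a player-1 finite-memory strategy $\sigma$. For a memoryless player-2 strategy $\tau$, the graph $G^\tau$ is obtained by deleting the player-2 edges that $\tau$ does not choose.

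**Expressions.** The atoms $\mathit{LimInfAvg}_i$ and $\mathit{LimSupAvg}_i$ are the lower and upper limits of the average weight of the prefixes of a play, in dimension $i$. An expression $E$ is a formula built from atoms by max, min, sum and multiplication by $-1$. Its length is $|E|$.

We write $\hat E:\mathbb R^k\times\mathbb R^k\to\mathbb R$ for the function that evaluates $E$ from the lower and upper limits. It is $|E|$-Lipschitz for the maximum norm. An expression is *simple* if it uses only min, max and $\mathit{LimInfAvg}$ atoms.

**Values.** Let $\mathit{Val}_\sigma$ be the supremum of $E$ over the plays consistent with $\sigma$. The *value* is $\mathit{val}=\inf_\sigma \mathit{Val}_\sigma$, where $\sigma$ ranges over finite-memory strategies. Such a strategy is *$\epsilon$-optimal* if $\mathit{Val}_\sigma\le\mathit{val}+\epsilon$. Boolean analysis asks whether $\mathit{Val}_\sigma\le\nu$ for some finite-memory $\sigma$.

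### 2.2 The one-player solution

For a graph $H$, let $\mathrm{conv}(H)$ be the convex hull of the average weights of its simple cycles. It contains the average of every closed walk. For a nonempty compact $Z\subseteq\mathbb R^k$, let $\mathrm{box}(Z)$ be the pair formed by its coordinatewise minimum and maximum. For a nonempty compact convex $K$, put
$$f(K)=\max_{z_1,\dots,z_{2k}\in K}\hat E(\mathrm{box}\{z_1,\dots,z_{2k}\}).$$
The function $f$ is monotone. If every point of $K'$ is within distance $\delta$ of $K$, then $f(K')\le f(K)+|E|\delta$. For a simple expression $\hat E$ is monotone in the lower limits, so $f(K)=\max_{z\in K}\hat E(z,z)$.

The following is a form of the known one-player solution [5, 15].

**Lemma 1.**

(a) If all accumulation points of the prefix averages of a play $\pi$ lie in $K$, then $E(\pi)\le f(K)$. This applies to every infinite path in a finite graph $H$ with $\mathrm{conv}(H)\subseteq K$.

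(b) If $S$ is a strongly connected subgraph of $G^\sigma$ with at least one edge, then $f(\mathrm{conv}(S))\le \mathit{Val}_\sigma$.

*Proof.* (a) Let $Z$ be the set of accumulation points. Then $E(\pi)=\hat E(\mathrm{box}(Z))$, and $2k$ points of $Z$ determine this box. For the second claim, every finite path in $H$ decomposes into simple cycles and a path of bounded length.

(b) Let $z_1,\dots,z_{2k}$ attain $f(\mathrm{conv}(S))$, and read their indices cyclically. The averages of the closed walks through a fixed vertex are dense in $\mathrm{conv}(S)$: take a closed walk through all vertices and insert many copies of simple cycles. Choose such walks $c_t$ with average within $1/t$ of $z_t$.

Go to the fixed vertex and play in phases. Phase $t$ repeats $c_t$ until it is $t$ times longer than the preceding play and $c_{t+1}$ together. The accumulation points of this play include all the $z_i$ and lie in their convex hull. So the play has value $f(\mathrm{conv}(S))$. ∎

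### 2.3 Informal overview

Each memoryless strategy of player 2 leaves player 1 a polytope of possible averages. Roughly, player 1 must find a convex set $K$ that meets all these polytopes and has small $f(K)$. Section 3 makes this exact.

In our lower bounds the polytopes are segments, and the point where $K$ meets a segment stores a number. A small game can describe exponentially many segments, which leads to Section 4.

In the plane we place the segments along a convex arc. The four atoms describe two opposite corners of a box, so an expression can inspect two distant parts of the arc at once. This leads to Section 5.

## 3 Convex Certificates and Memory Bounds

A *layering* is a sequence $D_1,\dots,D_r$ of disjoint nonempty vertex sets whose union contains $v_0$. Every edge from a player-2 vertex of $D_j$ must end in $D_1\cup\dots\cup D_j$. Each layer is marked as one of two kinds.

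- A *transient* layer is a single vertex. If player 1 owns it, some edge leads from it to an earlier layer. If player 2 owns it, all its edges do.
- In a *recurrent* layer every vertex has an edge into the layer, so the induced graph $G[D_j]$ is a game graph.

Let $D_j$ be recurrent, let $\tau$ be a memoryless player-2 strategy in $G[D_j]$, and let $v\in D_j$. Write $P_j(\tau,v)$ for the convex hull of the averages of the simple cycles reachable from $v$ in $G[D_j]^\tau$.

A *certificate* is a layering together with a point $x_{j,\tau,v}\in P_j(\tau,v)$ for every such triple. Let $K_j$ be the convex hull of the points chosen for layer $j$. The *cost* of the certificate is $\max_j f(K_j)$, taken over the recurrent layers. The first layer is always recurrent.

**Lemma 2.** For every finite-memory $\sigma$ there is a certificate of cost at most $\mathit{Val}_\sigma$.

*Proof.* Let $U$ be the set of vertices that occur in $G^\sigma$. No player-2 edge leaves $U$. We partition $U$ into layers. Suppose that the layers built so far cover $Z\subsetneq U$. If a vertex of $U\setminus Z$ can serve as the next transient layer, add it.

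Otherwise, no player-1 vertex of $U\setminus Z$ has an edge into $Z$, and every player-2 vertex of $U\setminus Z$ has an edge into $U\setminus Z$. So the part of $G^\sigma$ over $U\setminus Z$ has no dead end. Take a terminal strongly connected component (SCC) $S$ of this part, and let $D_j$ be its projection to $G$. Every vertex of $D_j$ has an edge into $D_j$, and all player-2 edges from $D_j$ end in $Z\cup D_j$. Add $D_j$ as a recurrent layer.

Given $\tau$ and $v$, start at a vertex of $S$ over $v$ and follow $\sigma$ and $\tau$. The play stays in $S$ and closes a cycle. Let $x_{j,\tau,v}$ be the average of this cycle. It lies in $P_j(\tau,v)\cap\mathrm{conv}(S)$. Hence $K_j\subseteq \mathrm{conv}(S)$, and Lemma 1(b) gives $f(K_j)\le\mathit{Val}_\sigma$. ∎

**Lemma 3.** Given a certificate of cost $\nu$ and $0<\epsilon\le1$, there is a strategy $\sigma$ with $\mathit{Val}_\sigma\le\nu+\epsilon$ and $(2nkW|E|/\epsilon)^{O(k)}$ memory states.

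*Proof.* In a transient layer, player 1 moves to an earlier layer. In a recurrent layer he uses the strategy below, which stays inside the layer, and he restarts it whenever the layer changes. The index of the layer never increases, so every play ends up in one recurrent layer $D_j$. Put $K=K_j$ and $R=2W\sqrt k$. Norms in this proof are Euclidean.

Suppose $y$ maximizes $\theta\cdot y$ over $K$. Consider the mean-payoff game on $G[D_j]$ with scalar weights $\theta\cdot w$. Both players have memoryless strategies $\sigma_\theta,\tau$ that are optimal from every vertex [9]. The value at $v$ is the least mean of a cycle reachable from $v$ under $\tau$. It is therefore at most $\theta\cdot x_{j,\tau,v}\le\theta\cdot y$.

So every cycle consistent with $\sigma_\theta$ has scalar mean at most $\theta\cdot y$. Removing cycles from a path leaves fewer than $n$ edges. Thus the average $a$ of a path of length $L$ consistent with $\sigma_\theta$ satisfies
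$$\theta\cdot(a-y)\le nR\|\theta\|/L.\tag{1}$$

Let $T=\lceil 3R^2|E|^2/\epsilon^2\rceil$ and $L=nT$. Player 1 plays in epochs, each made of $T$ blocks of $L$ moves. Let $s_t$ be the sum of the averages of the first $t$ blocks of the current epoch. Choose $y_t\in K$ so that $ty_t$ is the point of $tK$ nearest to $s_t$, and put $\theta_t=s_t-ty_t$. For $t=0$, the point $y_0$ is arbitrary.

Then $y_t$ maximizes $\theta_t\cdot y$ over $K$, and $\|\theta_t\|\le TR$. In the next block player 1 follows $\sigma_{\theta_t}$. If that block has average $a$, then (1) gives
$$\|\theta_{t+1}\|^2\le\|\theta_t+a-y_t\|^2\le\|\theta_t\|^2+2R^2+R^2 .$$
So the average of each epoch is within $\|\theta_T\|/T\le R\sqrt{3/T}\le\epsilon/|E|$ of $K$. By convexity the same holds for all accumulation points of the prefix averages. Lemma 1(a) bounds the value of the play by $f(K)+\epsilon$.

The strategy stores the time within the epoch, the weight accumulated in the epoch, and that weight at the start of the current block. This takes at most $nT^2(2nT^2W+1)^{2k}$ states. ∎

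**Lemma 4.** The value is the minimum cost of a certificate.

*Proof.* By Lemmas 2 and 3, it is the infimum of the costs. There are finitely many layerings. For each of them, the cost is a continuous function on a product of compact polytopes. ∎

**Theorem 1.** For $0<\epsilon\le1$, player 1 has an $\epsilon$-optimal strategy with $(2nkW|E|/\epsilon)^{O(k)}$ memory states. For all $k\ge1$ and $W\ge2$, there is a game with $k+1$ vertices and $|E|=O(k)$ in which every $\frac1{5k^2W}$-optimal strategy has at least $W^k$ states.

Taking $W\ge k$ shows that the exponent in the upper bound has the right order.

*Proof.* The upper bound follows from Lemmas 3 and 4.

For the lower bound, player 2 owns the initial vertex $s$. He *requests* $i\in\{1,\dots,k\}$ by moving along an edge of weight $0$ to the $i$-th player-1 vertex. Player 1 returns to $s$ with weight $1$ or $1-W$ in dimension $i$, and weight $0$ elsewhere. Let
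$$E=\max_i\max(\mathit{LimSupAvg}_i,-\mathit{LimInfAvg}_i).$$
This is never negative. Counting the requests of each kind modulo $W$ lets player 1 keep all sums bounded, so $\mathit{val}=0$.

Suppose $\sigma$ is $\epsilon$-optimal and has fewer than $W^k$ states. For $c\in\{1,\dots,W\}^k$, let player 2 request each $i$ exactly $c_i$ times, in increasing order of $i$. The resulting path has length at most $2kW$ and weight congruent to $c$ modulo $W$. By pigeonhole, from every vertex of $G^\sigma$ over $s$, two of these paths have the same endpoint and different weights.

Following such pairs gives a cyclic sequence of $m$ pairs, for some $m\ge1$. In some dimension $i$, at least $m/k$ of the pairs differ. Always choosing the heavier path in this dimension, or always the lighter one, gives two closed walks whose $i$-th weights differ by at least $m/k$. Each walk can be repeated forever, so each of these weights has absolute value at most $2kWm\epsilon$. Hence $\epsilon\ge1/(4k^2W)$. ∎

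## 4 The Complexity of Quantitative Analysis

The class succ-∃ℝ consists of the problems that reduce in polynomial time to the truth of existential sentences over ℝ described by Boolean circuits. It lies between NEXP and EXPSPACE. We use three published results.

- **(F1)** succ-∃ℝ equals nondeterministic exponential time on a real RAM [4]. In particular, it contains every problem that reduces in time $2^{\mathrm{poly}}$ to the existential theory of the reals.
- **(F2)** The following problem is succ-∃ℝ-complete [14, 4]. A system consists of equations of the forms $x=\frac18$, $x+y=z$ and $xy=z$. It is given by Boolean circuits that map the binary index of an equation of each form to the binary names of its variables. Decide whether it has a solution with all variables in $[-\frac18,\frac18]$.
- **(F3)** Satisfiability of a 3-CNF formula whose clauses are listed in this way by a circuit is NEXP-complete [12].

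The *value problem* asks whether $\mathit{val}\le\nu$. The *approximation problem* asks the same under the promise that $\mathit{val}\le\nu$ or $\mathit{val}\ge\nu+\epsilon$. The weights and the rationals $\nu$ and $\epsilon>0$ are given in binary.

### 4.1 Upper bounds

**Lemma 5.** The value problem is in succ-∃ℝ, and the approximation problem is in NEXP.

*Proof.* The function $F(z_1,\dots,z_{2k})=\hat E(\mathrm{box}\{z_1,\dots,z_{2k}\})$ has a formula of size $O(k|E|)$. Push all complements to its leaves. Let $c$ select one argument of every max gate, and let $d$ select one argument of every min gate. The two selections leave a linear function $F_{c,d}$, and $F=\max_c\min_dF_{c,d}$. There are $2^{O(k|E|)}$ selections.

Let $K$ be the convex hull of a finite set $X$. By the minimax theorem, $f(K)\le\nu$ holds if and only if for every $c$ there is a probability vector $(\mu_{c,d})_d$ with $\sum_d\mu_{c,d}F_{c,d}\le\nu$ on $K^{2k}$. Write this linear function as $\sum_i\theta_{c,i}\cdot z_i$, where $\theta_{c,i}$ depends linearly on $\mu$. The inequality holds exactly when there are reals $h_{c,i}$ with
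$$\theta_{c,i}\cdot x\le h_{c,i}\quad(x\in X,\ 1\le i\le 2k),\qquad \sum_i h_{c,i}\le\nu.\tag{2}$$

There are at most exponentially many layerings, memoryless strategies and simple cycles. Describe each point of a certificate by its convex coefficients, impose (2) on each recurrent layer, and take the disjunction over all layerings. By Lemma 4, this existential sentence expresses $\mathit{val}\le\nu$. It is computable in exponential time, so (F1) applies.

For approximation, guess a certificate with rational coefficients of exponential total length, and accept if its cost is at most $\nu+\epsilon/2$. Once the points are fixed, (2) is a linear program of exponential size. If $\mathit{val}\le\nu$, a suitable guess is obtained by rounding an optimal certificate so that no point moves by more than $\epsilon/(2|E|)$. If $\mathit{val}\ge\nu+\epsilon$, no guess is accepted. ∎

### 4.2 Lower bounds

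A *table system* consists of an address length $N\ge1$, given in unary, and a nonempty list of *tests* $(\varphi,p)$. Here $\varphi$ is a Boolean formula in negation normal form over the bits of four addresses $a^1,\dots,a^4\in\{0,1\}^N$, and
$$p(x_1,\dots,x_4)=c_0+c_1x_1+c_2x_2+c_3x_3+c_4\,\rho\,x_4 .$$
The $c_i$ are integers with $\sum|c_i|\le11$. Either $\rho=1$ (a *linear* test) or $\rho=2+x_1$ (a *quadratic* test).

Four tables $X_1,\dots,X_4:\{0,1\}^N\to[-1,1]$ have *error at most* $\delta$ if $p(X_1(a^1),\dots,X_4(a^4))\le\delta$ for every test and all addresses that satisfy its formula.

**Lemma 6.** From a table system one can compute in polynomial time a game with weights of size $O(N^2)$ and a simple expression such that:

(a) if some tables have error at most $0$, then $\mathit{val}\le0$;

(b) if $\mathit{Val}_\sigma\le t$ for a finite-memory $\sigma$ and $t\ge0$, then some tables have error at most $6t$.

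*Proof.* **The graph.** The game proceeds in rounds of $N+2$ moves. At the initial vertex, player 2 chooses $j\in\{1,2,3,4\}$ and enters the $j$-th of four chains. Along the chain he chooses bits $a_1,\dots,a_N$, each by one of two parallel edges. Player 1 then returns to the initial vertex by one of two edges, which represent $x=1$ and $x=-1$.

We first label the edges in an auxiliary space with coordinates $m_j$, $u_j$ and $b_{j,i,\beta}$. Choosing $j$ contributes $N+2$ to $m_j$. Choosing $a_i=\beta$ contributes $N+2$ to $b_{j,i,\beta}$. Choosing $x$ contributes $(N+2)x$ to $u_j$.

The average label of a round is the point $q(j,a,x)$ with $m_j=1$, $u_j=x$, $b_{j,i,a_i}=1$ for all $i$, and all other coordinates $0$. We use this notation for all $x\in[-1,1]$.

**The expression.** Put $M=110N$. For a test $(\varphi,p)$, let $g=c_0m_1+\sum_{j=1}^4c_ju_j$. Its *balance forms* are $m_2-m_1$, $m_3-m_1$, and a third form. The third is $m_4-m_1$ for a linear test and $m_4-2m_1-u_1$ for a quadratic test. In the formula
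$$\varphi\wedge\bigwedge_{j,i}(a^j_i=0\vee a^j_i=1),$$
replace $\wedge$ by min, $\vee$ by max, and each literal $a_i^j=\beta$ by $g-Mb_{j,i,1-\beta}$. Take the minimum of the result and of the six forms $g\pm Mh$, where $h$ is a balance form. Let $e$ be the maximum of these functions over all tests.

Give each linear form $\ell$ that occurs in $e$ its own dimension. The weight of an edge in that dimension is $\ell$ applied to its label. Then $e$ becomes a simple expression. For a polytope of labels, $f$ of the corresponding polytope of weights is the maximum of $e$ over the labels.

**Proof of (a).** Use one recurrent layer containing all vertices. A memoryless $\tau$ selects some $j$ and $a$. The only simple cycles left are the two corresponding rounds, and they are reachable from every vertex. Choose the point $q(j,a,X_j(a))$. By Lemma 4, it suffices to prove $e\le0$ on the convex hull of these points.

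Suppose the function of some test is positive at a point of the hull. At this point put $\eta=g/M$ and $\lambda=m_1$. Then $\eta>0$, and $|h|<\eta$ for each balance form. Since $|u_j|\le m_j$, we get $\lambda-\eta<m_j<3\lambda+\eta$ for all $j$. Hence $M\eta=g\le11(3\lambda+\eta)$. It follows that $\lambda\ge3\eta$, and so $m_j>2\eta$.

The form of the literal $a^j_i=\beta$ is positive exactly when $b_{j,i,1-\beta}<\eta$. For each $j$ and $i$, the added clauses make this true for at least one $\beta$. It is true for at most one, since $b_{j,i,0}+b_{j,i,1}=m_j>2\eta$. So the positive literals define addresses $a^1,\dots,a^4$ that satisfy $\varphi$. Put $x_j=X_j(a^j)$.

Write our point as a convex combination of the points $q(j,a,X_j(a))$. For each $j$, the addresses $a\ne a^j$ have total coefficient at most $\sum_i b_{j,i,1-a^j_i}<N\eta$. Therefore $|u_j-m_jx_j|\le2N\eta$.

The balance forms now give $|u_j-\lambda x_j|\le(2N+1)\eta$ for $j\le3$. They also give $|m_4-\lambda\rho|\le(2N+1)\eta$, and hence $|u_4-\lambda\rho x_4|\le(4N+1)\eta$. We conclude that
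$$110N\eta=g\le\lambda\,p(x_1,\dots,x_4)+55N\eta\le55N\eta,$$
a contradiction.

**Proof of (b).** Take a terminal SCC $S$ of $G^\sigma$. If player 2 repeats $(j,a)$ inside $S$, the play closes a cycle with average label $q(j,a,x)$ for some $x\in[-1,1]$. Define $X_j(a)=x$. By Lemma 1(b), $e\le t$ on the convex hull of these points.

Fix a test and addresses that satisfy its formula. Put $x_j=X_j(a^j)$ and $\lambda=1/(3+\rho)\ge1/6$. Combine the four points $q(j,a^j,x_j)$ with coefficients $\lambda,\lambda,\lambda,\lambda\rho$. At this combination the balance forms vanish, and the form of every true literal equals $g=\lambda p(x_1,\dots,x_4)$. So $\lambda p\le e\le t$, which gives $p\le6t$. ∎

**Theorem 2.** The value problem is succ-∃ℝ-complete, and the approximation problem is NEXP-complete. Hardness holds for simple expressions, unary weights, $\nu=0$ and $\epsilon=1$.

*Proof.* The upper bounds are Lemma 5.

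In both reductions an address consists of a *head* and a *tail*. The head names a variable. The tail has room for an input of the given circuits and for the values of all their gates. A formula of polynomial size can then say that the tail of $a^1$ records a correct evaluation, and that the heads name the variables of the equation or clause it produces.

Both reductions include the linear tests $\pm(x_1-x_j)$ for $j=2,3,4$, applied whenever $a^1$ and $a^j$ have the same head. For a head $h$, put $y_h=X_1(h0\cdots0)$. If the error is at most $\delta$, then the entries of $X_2,X_3,X_4$ with head $h$ are within $\delta$ of $y_h$. Those of $X_1$ are within $2\delta$.

*The value problem.* Multiply the variables in (F2) by $8$. They now range over $[-1,1]$, and the equations become $x=1$, $x+y=z$ and $xy=8z$. Use the tests
$$\pm(x_1-1),\qquad\pm(x_1+x_2-x_3),\qquad\pm\big((2+x_1)x_4-2x_2-8x_3\big).$$
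In the last pair, the formula also requires $a^2$ and $a^4$ to have the same head. Tables of error $0$ exist if and only if the equations are solvable, and in that case $\mathit{val}\le0$. Conversely, if $\mathit{val}\le0$, Lemma 6(b) gives tables of arbitrarily small error. Compactness then gives tables of error $0$.

*The approximation problem.* Start from (F3), with $1$ for true and $-1$ for false. When all four heads agree, apply the test $1+2x_2-(2+x_1)x_4$. For each sign pattern $s\in\{\pm1\}^3$, apply the test $-1-s_1x_1-s_2x_2-s_3x_3$ to the clauses with that pattern. A satisfying assignment gives tables of error $0$, so $\mathit{val}\le0$.

Suppose the formula is unsatisfiable and some tables have error at most $\delta$. The first test gives $1-y_h^2\le6\delta$, so $|y_h|\ge1-6\delta$. The signs of the $y_h$, with zero counted as positive, falsify some clause. The test of that clause gives $-1+3(1-8\delta)\le\delta$, so $\delta\ge2/25$. By Lemma 6(b), $\mathit{val}\ge1/75$. Multiplying the weights by $75$ completes the reduction. ∎

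## 5 Boolean Analysis in Low Dimensions

### 5.1 One dimension

We use the following result of Velner [15, Lemmas 1 and 2]; see also [6]. Let $K$ be a polytope with rational vertices. Suppose that for every memoryless $\tau$, a closed walk with average in $K$ is reachable from the initial vertex in $G^\tau$. Then some finite-memory $\sigma$ satisfies $\mathrm{conv}(G^\sigma)\subseteq K$.

**Lemma 7.** If $k=1$, then the value is rational and some finite-memory strategy attains it.

*Proof.* Here $f([a,b])=\max\{\hat E(a',b'):a\le a'\le b'\le b\}$. So for each layering the cost is definable in linear real arithmetic with rational constants. By quantifier elimination, its minimum is rational and is attained at a rational point. Fix an optimal certificate with rational points.

In a strongly connected graph $S$ with scalar weights, every rational $x\in\mathrm{conv}(S)$ is the average of a closed walk. The endpoints are averages of simple cycles. For an interior point, take a closed walk $c_0$ through all vertices, and cycles $c_1,c_2$ with averages below and above $x$. The numbers $w(c_i)-x|c_i|$ are rational, and the last two have opposite signs. So some combination of the three with positive integer coefficients vanishes. Splicing the walks with these multiplicities gives average $x$.

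Now fix a recurrent layer $D_j$, a vertex $v\in D_j$ and a strategy $\tau$. Choose a terminal SCC $S$ of $G[D_j]^\tau$ reachable from $v$, and a vertex $u\in S$. Then $x_{j,\tau,u}\in K_j$ is a rational point of $\mathrm{conv}(S)$, so it is the average of a closed walk reachable from $v$.

The cited result gives a finite-memory strategy from $v$ in $G[D_j]$ whose cycle averages lie in $K_j$. Combine these strategies along the layers as in Lemma 3. By Lemma 1(a), the result is optimal. ∎

### 5.2 Two dimensions

A *fractional system* has variables $x_1,\dots,x_m$, with $m$ even. Each $x_i$ is restricted to a range $[l_i,r_i]$ with rational endpoints $0<l_i\le r_i$. The indices $2h-1$ and $2h$ are *mates*, and $i'$ denotes the mate of $i$. The constraints have two forms.

- **(L)** $g(x_i,x_j)\le0$, where $i\ne j$ and $g$ is a rational affine function.
- **(R)** $\alpha(x_j)/x_i+\beta(x_j)/x_{i'}\le1$, where $j\notin\{i,i'\}$ and $\alpha,\beta$ are rational affine functions that are positive on $[l_j,r_j]$.

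The next lemma is proved in the appendix.

**Lemma 8.** From a nonconstant integer polynomial $P$ one can compute a fractional system with the following properties. It has a real solution. It has a rational solution if and only if $P$ has a rational zero. It contains a pair of constraints $x_i-x_j\le0$ and $x_j-x_i\le0$.

Fix such a system, and let $B=\max_i r_i$.

**The segments.** Choose rational points $o_0,\dots,o_m$ on the unit circle in the open positive quadrant, ordered from left to right. Call them *corners*, and call $[o_{i-1},o_i]$ *side $i$*.

The line of side $i$ has an equation $\theta_i\cdot z=1$, where $\theta_i$ has positive rational coordinates. Define the *depth* $d_i(z)=1-\theta_i\cdot z$. It vanishes on side $i$, is positive at all other corners, and equals $1$ at the origin.

Choose an integer $R$ such that, for all mates $i,i'$, we have $R(d_i+d_{i'})>B$ at every corner except the one shared by their sides. Put $\xi_i=Rd_{i'}$. Along side $i$, the function $\xi_i$ runs from $0$ to more than $B$.

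For $t\in[l_i,r_i]$, let $p_i(t)$ be the point of side $i$ at which $\xi_i=t$. These points form a segment $I_i$ in the relative interior of the side, and $p_i(t)$ is rational exactly when $t$ is.

For an assignment $x$ within the ranges, write $p_i=p_i(x_i)$ and
$$K(x)=\mathrm{conv}\{p_1,\dots,p_m\},\qquad K^\downarrow(x)=K(x)-\mathbb R^2_{\ge0}.$$

**Lemma 9.** One can compute a rational $\kappa>0$, independent of $x$, such that for all $i$ and all $u\in K^\downarrow(x)$,
$$\|u-p_i\|_\infty\le d_i(u)/\kappa\tag{3}$$
and
$$\xi_i(u)/x_i+\xi_{i'}(u)/x_{i'}\ge1.\tag{4}$$

*Proof.* Let $\kappa$ be the minimum of all coordinates of the $\theta_i$ and of all values of $d_i$ on $I_j$ for $j\ne i$. It is positive. Write $u=\sum_j\mu_jp_j-\rho$, with convex coefficients $\mu_j$ and $\rho\in\mathbb R^2_{\ge0}$. All the $p_j$ lie in the unit square, so
$$d_i(u)\ge\kappa\Big(\sum_{j\ne i}\mu_j+\rho_1+\rho_2\Big)\ge\kappa\|u-p_i\|_\infty .$$

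The left side of (4) is affine in $u$ and increases when a coordinate of $u$ decreases. It equals $1$ at $p_i$ and at $p_{i'}$. At any other $p_j$, the numbers $\xi_i$ and $\xi_{i'}$ are nonnegative and their sum exceeds $B$. So the left side exceeds $1$ there. ∎

**Testing a constraint.** For a large integer $M$, associate a function of $u,v\in\mathbb R^2$ with each constraint:
$$\begin{aligned}
\text{(L)}\quad T(u,v)&=g(\xi_i(u),\xi_j(v))-Md_i(u)-Md_j(v),\\
\text{(R)}\quad T(u,v)&=\min\big(\alpha(\xi_j(v))-\xi_i(u),\ \beta(\xi_j(v))-\xi_{i'}(u)\big)-Md_j(v).
\end{aligned}$$
Call two points *opposite* if one of them lies above and to the left of the other.

**Lemma 10.** For all $M$ above a computable bound, the following hold for every constraint and every assignment $x$ within the ranges.

(a) If $x$ satisfies the constraint, then $T\le0$ on $K^\downarrow(x)\times K^\downarrow(x)$.

(b) Otherwise $T(u,v)>0$ for some opposite points $u,v\in K(x)$.

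*Proof.* (a) By (3), any fixed affine function $h$ satisfies $h(u)-Md_i(u)\le h(p_i)$ on $K^\downarrow(x)$ once $M\kappa$ exceeds its Lipschitz constant. For (L), apply this to each argument to get $T(u,v)\le g(x_i,x_j)\le0$.

For (R), apply it to $\alpha\circ\xi_j$ and $\beta\circ\xi_j$. Then $T(u,v)>0$ would imply $\xi_i(u)<\alpha(x_j)$ and $\xi_{i'}(u)<\beta(x_j)$. Together with the constraint, this contradicts (4).

(b) For (L), we have $T(p_i,p_j)=g(x_i,x_j)>0$. For (R), let $\gamma=\alpha(x_j)/x_i+\beta(x_j)/x_{i'}>1$, and take
$$u=\frac{\alpha(x_j)}{\gamma x_i}\,p_i+\frac{\beta(x_j)}{\gamma x_{i'}}\,p_{i'},\qquad v=p_j .$$
Then $\xi_i(u)=\alpha(x_j)/\gamma$, $\xi_{i'}(u)=\beta(x_j)/\gamma$ and $d_j(v)=0$. So $T(u,v)>0$.

The points $p_1,\dots,p_m$ run from upper left to lower right, and mates are consecutive. So in both cases the two points are opposite. ∎

**The expression.** Expressions have no constants, so we move the constants into the threshold. Each $T$ is an affine function or the minimum of two. Since depths equal $1$ at the origin, we can enlarge $M$ until each of these affine functions $A$ has $A(0,0)<0$. Then $A=|A(0,0)|(\ell_A-1)$ for a rational *linear* form $\ell_A$.

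Let $\nu$ be a positive common denominator of the coefficients of all the $\ell_A$. Replacing each $A$ by $\nu\ell_A$ turns $T$ into a function $\tilde T$ such that $\tilde T-\nu$ has the same sign as $T$. Let $F(u,v)$ be the maximum of $\tilde T(u,v)$ and $\tilde T(v,u)$ over all constraints. Put
$$E=F\big((\mathit{LimInfAvg}_1,\mathit{LimSupAvg}_2),\ (\mathit{LimSupAvg}_1,\mathit{LimInfAvg}_2)\big).$$
Integer linear forms can be written with sum and complement, so $E$ is a mean-payoff expression.

**Lemma 11.** For every assignment $x$ within the ranges, $f(K(x))\ge\nu$. Equality holds if and only if $x$ solves the system.

*Proof.* For a finite set $Z\subseteq K(x)$, the number $\hat E(\mathrm{box}(Z))$ is $F$ applied to the upper left and lower right corners of the bounding box of $Z$. The first of these is coordinatewise at most a highest point of $Z$, and the second is at most a rightmost point. So both lie in $K^\downarrow(x)$. If $x$ is a solution, Lemma 10(a) gives $f(K(x))\le\nu$.

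Two opposite points are themselves these two corners of their bounding box, and $F$ is symmetric. If $x$ is not a solution, Lemma 10(b) therefore gives $f(K(x))>\nu$.

Finally, one of the constraints $\pm(x_i-x_j)\le0$ from Lemma 8 has $T(p_i,p_j)\ge0$. So $f(K(x))\ge\nu$ in all cases. ∎

**Theorem 3.** Boolean analysis is decidable for $k=1$ and H10(ℚ)-hard for $k=2$. More precisely, from a nonconstant integer polynomial $P$ one can compute a two-dimensional game with one player-2 vertex, an expression and an integer $\nu$ such that:

- the value is $\nu$;
- a finite-memory strategy attains the value if and only if $P$ has a rational zero.

*Proof.* For $k=1$, Lemma 7 identifies boolean analysis with the value problem, which is decidable.

For $k=2$, use the system, expression and threshold above. Player 2 owns the initial vertex $s$, which has edges of weight $0$ to player-1 vertices $v_1,\dots,v_m$. From $v_i$ two edges return to $s$, with weights $2p_i(l_i)$ and $2p_i(r_i)$. The averages of the two simple cycles through $v_i$ are thus the endpoints of $I_i$. The weights and $\nu$ can be scaled to integers at the end.

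A real solution $x$ gives a certificate with one layer and convex set $K(x)$. By Lemmas 4 and 11, $\mathit{val}\le\nu$.

Let $\sigma$ have finite memory, and let $S$ be a terminal SCC of $G^\sigma$. If player 2 always moves to $v_i$, the play inside $S$ closes a cycle. Its average is a rational point $p_i(x_i)$ of $I_i$. This defines a rational assignment $x$ with $K(x)\subseteq\mathrm{conv}(S)$. By Lemmas 1(b) and 11,
$$\mathit{Val}_\sigma\ge f(K(x))\ge\nu .$$
So $\mathit{val}=\nu$. If $\sigma$ is optimal, then $x$ is a rational solution, and $P$ has a rational zero.

Conversely, let $x$ be a rational solution. At $v_i$, let player 1 repeat a finite pattern of his two edges whose rounds have average $p_i(x_i)$. He keeps a separate cyclic counter for each $i$. Every cycle of $G^\sigma$ runs through each pattern a whole number of times, so its average lies in $K(x)$. By Lemmas 1(a) and 11, $\mathit{Val}_\sigma\le\nu$. ∎

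By [11], boolean analysis is therefore decidable exactly when $k=1$. Moreover, for $k=2$ no computable function of the input bounds the memory needed for optimal play when optimal play is possible. Indeed, $\mathit{Val}_\sigma$ is computable for each $\sigma$ [5], so such a bound would decide H10(ℚ) by exhaustive search.

### 5.3 Finite memory for both players

Velner also considers the variant in which $\mathit{Val}_\sigma$ is the supremum over finite-memory strategies of player 2.

**Theorem 4.** Theorems 1 and 2 hold when both players use finite memory. In this variant boolean analysis is H10(ℚ)-hard for $k=5$.

*Proof.* All plays are now ultimately periodic, so their averages converge. Lemma 1 holds for such plays with $f(K)=\max_{z\in K}\hat E(z,z)$, where part (b) follows from the density of the averages of closed walks. The proofs of Lemmas 2–5 apply to this $f$, with one point in place of $2k$. The lower bound in Theorem 1 uses only ultimately periodic plays. For simple expressions the two definitions of $f$ agree, so Lemma 6 is unchanged.

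For the last claim, add to $F$ the functions of type (L) with $j=i$ and $g(s,t)=\pm(s-t)$, for every $i$, and choose $M$ and $\nu$ accordingly. The proof of Lemma 10(a) covers these functions. At $(p_i(x_i),p_i(x'_i))$ they have $T=\pm(x_i-x_i')$. Hence $F\le\nu$ on $K(x)\times K(x')$ if and only if $x=x'$ and $x$ is a solution.

Give the game two copies of each $v_i$. The rounds through the first copy have averages $(2p,0,0,1)$ and those through the second have averages $(0,0,2p,-1)$, where $p$ is an endpoint of $I_i$. Choices $x$ and $x'$ for the two copies span the set of points
$$((1+t)u,\ (1-t)v,\ t),\qquad u\in K(x),\quad v\in K(x'),\quad |t|\le1 .$$

Let $\Lambda$ be an integer Lipschitz constant of $F$ for the maximum norm. Use the expression $F((z_1,z_2),(z_3,z_4))-\Lambda\max(z_5,-z_5)$, where $z_i=\mathit{LimInfAvg}_i$. At the point above it is at most $F(u,v)$, with equality for $t=0$. So its maximum over the set is the maximum of $F$ over $K(x)\times K(x')$. As in Theorem 3, a finite-memory strategy guarantees $\nu$ if and only if the system has a rational solution. ∎

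## 6 Discussion and Future Work

We have determined the complexity of quantitative analysis, the order of the memory needed for $\epsilon$-optimal play, and the dimension at which boolean analysis becomes H10(ℚ)-hard. In dimension two, approximate play needs memory polynomial in $n$, $W$, $|E|$ and $1/\epsilon$, while exact play admits no computable memory bound, given [11].

Our two-dimensional reduction lets the expression grow with the polynomial. We do not know whether boolean analysis is undecidable for one fixed expression. The reduction also uses plays whose averages oscillate. When both players have finite memory we obtain hardness in dimension five, and the least such dimension remains open.

## Appendix: Proof of Lemma 8

**Bounding the variables.** Let $P^*(y_0,\dots,y_s)$ be the homogenization of $P$. Consider the system
$$P^*(y)=0,\qquad 2\le r^2\le2+y_0,\qquad y\in[-1,1]^{s+1},\quad r\in[1,2].$$
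It has the real solution $y=0$, $r=\sqrt2$.

In a rational solution we have $y_0\ge r^2-2>0$, so $(y_1/y_0,\dots,y_s/y_0)$ is a rational zero of $P$. Conversely, let $\zeta$ be a rational zero of $P$. Take $y=y_0(1,\zeta)$ with a small positive rational $y_0$, and take a rational $r$ slightly above $\sqrt2$.

Shift each $y_i$ by $2$, so that all ranges are positive. Move negative terms to the other side and add $1$ to both sides. The system becomes a list of inequalities $Q\le Q'$ between nonzero polynomials with nonnegative integer coefficients.

**Auxiliary variables.** Each new variable below has an intended value. This value is a positive rational constant, a sum, product or reciprocal of earlier variables, or $C-x$ for a constant $C$ above the range of $x$. Interval arithmetic gives it a positive rational range that contains all its intended values.

A constant is enforced by a range of length zero, and $C-x$ by two constraints (L). For now we ignore the restrictions on the indices in (R).

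*Inversion.* To enforce $xz=1$, choose positive rationals $c$ and $C$ such that $cz<1$, $Cz>1$ and $C>x$ throughout the ranges. Impose
$$\frac{c}{x}+\frac{1-cz}{1}\le1,\qquad\frac{c(Cz-1)}{C-x}+\frac{1-cz}{1}\le1,$$
where the denominators $1$ and $C-x$ are auxiliary variables. Both constraints have form (R). The first is equivalent to $xz\ge1$ and the second to $xz\le1$.

*Addition.* Let $x^*,y^*,z^*$ be the reciprocals of $x,y,z$. The constraint $z^*/x^*+z^*/y^*\le1$ has form (R) and says $x+y\le z$. Applying the same construction to $C-x$, $C-y$ and $2C-z$, for a large $C$, gives $x+y\ge z$.

*Multiplication.* For positive numbers,
$$y=x^2\iff\frac1{y+x}+\frac1{x+1}=\frac1x,\qquad z=xy\iff x^2+y^2+z+z=(x+y)^2 .$$
So squares and products are enforced by inversions and additions.

**Completing the system.** Use these constructions to evaluate each $Q$ and $Q'$, and compare the results by (L). Next, replace the two denominators of each constraint (R) by fresh variables, tied to the originals by pairs of constraints (L). Number the variables so that each such pair of denominators is a pair of mates, adding an unused variable if needed. The index restrictions now hold. The computation of $r^2$ uses (R), so the required pair of opposite constraints is present.

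Every solution of the bounded system extends to the fractional system by the intended values, and this extension preserves rationality. Every solution of the fractional system restricts to a solution of the bounded system. ∎
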